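\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
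\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}

\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pp}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}

\title[Exceptional Eisenstein series of weight one]{On the Hecke algebras of exceptional Eisenstein series of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the congruence number and the Cohen--Macaulay type of the ordinary cuspidal Hecke algebra at a weight one Eisenstein series with a trivial zero. This proves a conjecture of Maksoud, previously known for quadratic characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
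Congruences between cusp forms and Eisenstein series tie the ring-theoretic properties of Hecke algebras to the structure of class groups. For example, Ohta, Wake, and Wake--Wang-Erickson have related the Gorenstein property of the Eisenstein components of Hida's Hecke algebra to the vanishing or cyclicity of Iwasawa modules \cite{Oht05, Wak15, WWE18}. These results assume that the two residual characters are distinct on a decomposition group at $p$.

In the remaining case, called \emph{exceptional}, the Kubota--Leopoldt $p$-adic $L$-function has a trivial zero, and an Eisenstein series of weight one becomes a $p$-adic cusp form. Cuspidal deformations of such series underlie the proof of the Gross--Stark conjecture \cite{DDP11, DKV18}. After inverting $p$ they are well understood: Betina--Dimitrov--Pozzi show that the cuspidal eigencurve is \'etale over weight space at the Eisenstein point, because a certain sum of $\cL$-invariants is non-zero \cite{BDP22}.

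Maksoud has conjectured an integral refinement \cite[\S 1.5]{Mak26}. It says that this sum, multiplied by two Dirichlet $L$-values, is the congruence number of the Eisenstein series. It also predicts exactly when the Hecke algebra is Gorenstein, or a complete intersection. We prove this conjecture.

\subsection{Results of this paper}\label{subsec_results}
Let $p$ be an odd prime, let $N \geq 3$ be an integer with $p \nmid N\phi(N)$, and let $\chi$ be a primitive odd Dirichlet character modulo $N$ such that $\chi(p) = 1$. Put $\cO = \Z_p[\chi]$ and $\Lambda = \cO\llbracket X \rrbracket$. The series
\[ f = \sum_{n \geq 1} \Big( \sum_{d \mid n,\ p \nmid d} \chi(d) \Big) q^n \]
is an ordinary $p$-adic cusp form of weight one. Let $\T$ be the local component attached to $f$ of Hida's ordinary cuspidal Hecke algebra of tame level $N$. It is finite and free over $\Lambda$. We normalise $X$ so that $\T_1 = \T / X\T$ is the specialisation in weight one. The eigenvalues of $f$ give a homomorphism $\pi_f : \T_1 \to \cO$, with congruence ideal
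\[ \eta_f = \pi_f \big( \Ann_{\T_1}(\ker \pi_f) \big) \subset \cO. \]

Let $K \subset \Q_p$ be the field cut out by $\chi$, and let $C' = \operatorname{Pic}(\cO_K[1/p]) \otimes \cO$. For $\varphi \in \{ \chi, \chi^{-1} \}$, the $\varphi$-part of $\cO_K[1/p]^\times \otimes \cO$ is free of rank one. Choose a generator $u_\varphi$ and define
\[ x_\varphi = \frac{\log_p u_\varphi}{\log_p(1+p)}, \qquad y_\varphi = \ord_p u_\varphi, \qquad \cL_{\varphi^{-1}} = - \frac{x_\varphi}{y_\varphi}, \]
where $\log_p p = 0$. Set
\[ c_f = (\cL_\chi + \cL_{\chi^{-1}})\, L(\chi, 0)\, L(\chi^{-1}, 0). \]

\begin{thm}\label{thm_main}
Let $r$ and $s$ be the minimal numbers of generators of the $\cO$-modules $(C')^{\chi}$ and $(C')^{\chi^{-1}}$.
\begin{enumerate}
\item The ideal $\eta_f$ is generated by $c_f$.
\item The rings $\T$ and $\T_1$ have Cohen--Macaulay type $1 + r + s$. Equivalently, the modules of cusp forms $\Hom_\Lambda(\T, \Lambda)$ and $\Hom_\cO(\T_1, \cO)$ need exactly $1 + r + s$ generators over $\T$.
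\item If $r = s = 0$, then $\T_1 \cong \cO\llbracket t_1, t_2 \rrbracket / (h_1, h_2)$ for some power series $h_1, h_2$ without constant term.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor_gorenstein}
The following are equivalent: $\T$ is Gorenstein; $\T_1$ is Gorenstein; $\T_1$ is a complete intersection; $(C')^\chi = (C')^{\chi^{-1}} = 0$.
\end{cor}
\begin{proof}
A Cohen--Macaulay local ring is Gorenstein if and only if it has type one, and complete intersections are Gorenstein. Apply parts (2) and (3) of the theorem.
\end{proof}

Maksoud's conjecture consists of parts (1) and (3) of Thm.\ \ref{thm_main}, together with the assertion that $\T_1$ is Gorenstein only if $r = s = 0$. He proves it when $\chi^2 = 1$. For other characters he proves that $\eta_f = \cO$ if and only if $c_f$ is a unit, and that (3) holds if $x_\chi$ or $x_{\chi^{-1}}$ is a unit. He also deduces the assertion about Gorenstein rings from the McCallum--Sharifi conjecture. The formula for the type in (2) is more precise than the conjecture. Our argument treats all $\chi$ at once.

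\subsection{Methods}

\subsubsection{The numerical criterion}
Since $\chi \oplus 1$ is trivial on a decomposition group at $p$, the residual representation has no preferred ordinary line. Maksoud, following an idea of Calegari--Emerton \cite{CE05}, places the line in general position and compares the resulting deformation ring with $\T_1$ by the Wiles--Lenstra criterion. That criterion can only recognise complete intersections, so another method is needed once $r + s > 0$.

\subsubsection{A graded ring}
We allow the ordinary line to move freely, and record it by a row vector. This gives a $\Z^2$-graded ring $A$, the grading coming from the diagonal torus of $\GL_2$. In a fixed weight, the equations of $A$ are sections of line bundles on a smooth toric variety, and their number equals its relative dimension.

The equations need not form a regular sequence, because classes in $C'$ produce families of reducible representations in characteristic $p$. Their Koszul complex is nevertheless self-dual. Combining this with a calculation of local cohomology, we show that the graded piece $A_{(1,1)}$ is free over $\Lambda$, and that its dual is a cyclic $A_0$-module. Freeness allows us to identify this dual with $\T$ by looking only at points of characteristic zero and classical weight.

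\subsubsection{Deducing our main result}
The module of cusp forms is therefore $A_{(1,1)}$, whose generators can be counted. The duality is functorial, and this expresses $\eta_f$ as the Jacobian determinant of the equations at $f$, even when $\T_1$ is not Gorenstein. Class field theory evaluates the determinant.

\subsection{Related works}
The deep arithmetic inputs are Pan's finiteness and modularity theorems \cite{Pan22}, which extend \cite{SW99}, and the theorem of Newton--Thorne on adjoint Selmer groups \cite{NT23}. We state them where they are used.

Several of our techniques have precedents. Rigidifying deformations by a subgroup of order prime to $p$ is due to Boston \cite{Bos91}. The use of graded rings for residually multiplicity-free representations comes from \cite{BC09, WE18}. Moduli of ordinary lines for a trivial local residual representation are studied in \cite{Ger19, Sno18}. The expectation that modular forms are computed by coherent cohomology on moduli of Galois representations is explained in \cite{Zhu20}. In commutative algebra, we combine the Kempf--Weyman method \cite{Wey03} with weight estimates for local cohomology of the kind used in \cite{VdB91}. For complete intersections, our Jacobian formula goes back to Tate's appendix to \cite{MR70}.

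\subsection{Structure of this paper}
Section \ref{sec_cft} interprets $c_f$ by class field theory. Section \ref{sec_duality} proves the duality theorem, and uses no arithmetic. Section \ref{sec_equations} constructs the ring $A$, and Section \ref{sec_comparison} compares it with $\T$. We deduce Thm.\ \ref{thm_main} in Section \ref{sec_deduction}.

\subsection{Notation}
We keep the notation of \S \ref{subsec_results}, and fix an isomorphism $\Qpbar \cong \mathbb{C}$ and an embedding $\overline{\Q} \to \Qpbar$. The ring $\cO$ is unramified over $\Z_p$, and $\F$ is its residue field. We write $\epsilon$ for the $p$-adic cyclotomic character and $\Qpbar[\varepsilon]$ for the dual numbers.

Let $\Delta = \Gal(K/\Q)$, a group of order prime to $p$. We write $M^\varphi$ for the $\varphi$-isotypic summand of an $\cO[\Delta]$-module $M$. Let $P$ be the Galois group over $K$ of its maximal pro-$p$ extension unramified outside $p$, and let $G$ be the Galois group of this extension over $\Q$. We fix a splitting $G = P \rtimes \Delta$, and put $\fX = P^{\mathrm{ab}} \otimes_{\Z_p} \cO$.

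Frobenius elements are arithmetic. We choose a Frobenius lift $\sigma \in G_{\Q_p}$ and an inertia element $\tau \in G_{\Q_p}$ corresponding under local reciprocity to $p$ and $(1+p)^{-1}$. Thus $\epsilon(\sigma) = 1$ and $\epsilon(\tau) = 1+p$. These elements generate the maximal pro-$p$ quotient of $G_{\Q_p}$, and form a basis of its abelianisation. As $p$ splits completely in $K$, their images in $G$ lie in $P$. We also write $\sigma, \tau$ for their images in $P$ and in each $\fX^\varphi$.

\section{Recollections on class field theory}\label{sec_cft}

\subsection{The module $\fX$}
The following facts are standard; compare \cite[\S\S 2.1--2.2]{Mak26}.

\begin{lemma}\label{lem_cft}
Let $\varphi \in \{ \chi, \chi^{-1} \}$.
\begin{enumerate}
\item The module $\fX^{1}$ is free of rank one on $\tau$, and $\sigma = 0$ in $\fX^{1}$.
\item We have $y_\varphi \neq 0$, and there is an exact sequence
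\[ 0 \to (\cO \sigma \oplus \cO \tau) / (y_\varphi \sigma - x_\varphi \tau) \to \fX^\varphi \to (C')^\varphi \to 0. \]
In particular, $\fX^\varphi$ has rank one.
\item We have $L(\varphi^{-1}, 0)\, \cO = y_\varphi \Fitt_\cO (C')^\varphi$.
\item The group $H^2(P, \F_p)$ is dual to $P^{\mathrm{ab}}[p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\Delta$-coinvariants of $P^{\mathrm{ab}}$ form the Galois group of the cyclotomic $\Z_p$-extension of $\Q$. This gives (1).

Let $C = \operatorname{Pic}(\cO_K) \otimes \cO$. Since $\varphi$ is odd and $\mu_p \not\subset K$, the $\varphi$-part of $\cO_K^\times \otimes \cO$ is zero. The divisor map therefore gives an exact sequence
\[ 0 \to \cO u_\varphi \xrightarrow{\ord_p} \cO \to C^\varphi \to (C')^\varphi \to 0. \]
Hence $y_\varphi \neq 0$, and (3) follows from the formula $\Fitt_\cO C^\varphi = L(\varphi^{-1}, 0)\, \cO$ of Mazur--Wiles \cite{MW84}.

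By class field theory, $\ker(\fX \to C')$ is the quotient of $\bigoplus_{v \mid p} K_v^\times \mathbin{\widehat{\otimes}} \cO$ by the $p$-units. Projection to the distinguished place identifies the $\varphi$-part of this direct sum with $\cO \sigma \oplus \cO \tau$, and takes $u_\varphi$ to $y_\varphi \sigma - x_\varphi \tau$. This gives (2).

Finally, Leopoldt's conjecture holds for the abelian field $K$ by Brumer's theorem. So $H^2(P, \Q_p/\Z_p) = 0$ \cite[\S 10.3]{NSW08}, which implies (4).
\end{proof}

\subsection{The number $c_f$}
Define
\[ \Phi = (\fX^\chi \oplus \fX^{\chi^{-1}}) \big/ \big\langle (\sigma, -\sigma),\ (\tau, \tau) \big\rangle. \]

\begin{lemma}\label{lem_fitting}
We have $\Fitt_\cO \Phi = c_f \cO$.
\end{lemma}
\begin{proof}
By Lem.\ \ref{lem_cft}(2), $\Phi$ is an extension of $(C')^\chi \oplus (C')^{\chi^{-1}}$ by
\[ (\cO \sigma \oplus \cO \tau) \big/ \big\langle y_\chi \sigma - x_\chi \tau,\ y_{\chi^{-1}} \sigma + x_{\chi^{-1}} \tau \big\rangle. \]
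The Fitting ideal of the latter module is generated by
\[ x_\chi y_{\chi^{-1}} + x_{\chi^{-1}} y_\chi = - y_\chi y_{\chi^{-1}} (\cL_\chi + \cL_{\chi^{-1}}). \]
Fitting ideals over $\cO$ are multiplicative in exact sequences, so Lem.\ \ref{lem_cft}(3) finishes the proof.
\end{proof}

\section{A duality theorem for graded rings}\label{sec_duality}

In this section only, $\Lambda$ denotes either $\cO$ or $\cO\llbracket X \rrbracket$, and $r, s \geq 0$ are arbitrary integers. We put $n = r + s + 4$.

\subsection{Statement of main result}
Let $S$ be the polynomial ring over $\Lambda$ in the following $n + 2$ variables, graded by $\Z^2$:
\[
\begin{array}{c|cccccc}
\text{variable} & w_1 & w_2 & z_1, z_1' & z_2, z_2' & b_1, \dots, b_r & c_1, \dots, c_s \\ \hline
\text{degree} & (1,0) & (0,1) & (-1,0) & (0,-1) & (-1,1) & (1,-1) \\
\text{arrow} & 0 \to 1 & 0 \to 2 & 1 \to 0 & 2 \to 0 & 1 \to 2 & 2 \to 1
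\end{array}
\]
The last row regards the variables as arrows on three vertices. The degree of a monomial is then its net inflow at the vertices $1$ and $2$. Decomposing a flow into paths and cycles gives the following facts, in which $z_i$ stands for either $z_i$ or $z_i'$.
\begin{enumerate}
\item[(M1)] The algebra $S_0$ is generated by the cycles $w_1 z_1$, $w_2 z_2$, $b_i c_j$, $w_1 b_i z_2$, $w_2 c_j z_1$. Each $S_d$ is a finite $S_0$-module.
\item[(M2)] The $S_0$-module $S_{(-1,1)}$ is generated by the $b_i$ and $z_1 w_2$. Similarly, $S_{(1,-1)}$ is generated by the $c_j$ and $z_2 w_1$.
\item[(M3)] The monomials of degree $(1,1)$ not divisible by a cycle are $w_1 w_2$, $w_1^2 b_i$ and $w_2^2 c_j$.
\end{enumerate}
Let $B_0$ be the completion of $S_0$ at the ideal generated by $\fm_\Lambda$ and the cycles, and let $\fn$ be its maximal ideal. Put $B = S \otimes_{S_0} B_0$. Then $B_d$ is the module of formal power series in our variables that are homogeneous of degree $d$. The grading defines an action of $\Gm^2$ on $\Spec B$.

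\begin{defn}\label{def_system}
A \emph{system} over $\Lambda$ is a sequence $\mathbf{F}$ of $n$ homogeneous elements of the ideal $\fn B + (z_1, z_2, z_1', z_2')$ satisfying the following conditions:
\begin{enumerate}
\item Two elements have degree $0$, $r + 1$ have degree $(-1, 1)$, and $s + 1$ have degree $(1, -1)$.
\item Writing $A = B / (\mathbf{F})$, the ring $A_0$ is finite over $\Lambda$.
\end{enumerate}
Given a system, we put $\Omega = A_{(1,1)}$ and let $\cT$ be the image of $A_0$ in $\End_\Lambda(\Omega)$.
\end{defn}

Suppose that $\Lambda = \cO$. We call an $\cO$-algebra homomorphism $x : A \to \Qpbar$ a \emph{stable point} if one of $w_1 w_2$, $w_1 b_i$, $w_2 c_j$ is non-zero at $x$. We call $x$ \emph{rigid} if all its lifts to $\Qpbar[\varepsilon]$ lie in one orbit of $\Gm^2(\Qpbar[\varepsilon])$.

\begin{thm}\label{thm_duality}
Let $\mathbf{F}$ be a system over $\Lambda$.
\begin{enumerate}
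\item The $\Lambda$-module $\Omega$ is finite and free, and $\Hom_\Lambda(\Omega, \Lambda)$ is free of rank one over $\cT$.
\item The minimal number of generators of $\Omega$ over $\cT$ is $1 + r + s$.
\item Suppose that $\Lambda = \cO$ and that every stable point is rigid. Then $\cT$ is the image of $A_0$ in $\prod_x \Qpbar$, where $x$ runs over the stable points.
\item Suppose that $\Lambda = \cO$, and that $\mathbf{F}$ lies in the ideal generated by the $n$ variables $\mathbf{v} = (z_1, z_2, z_1', z_2', b_i, c_j)$. Let $x_0 : A \to \cO$ be the point $w_1 = w_2 = 1$, $\mathbf{v} = 0$. Then $x_0$ induces a homomorphism $\pi : \cT \to \cO$, and
\[ \pi\big(\Ann_{\cT}(\ker \pi)\big) = \det \Big( \frac{\partial \mathbf{F}}{\partial \mathbf{v}}(x_0) \Big)\, \cO. \]
\end{enumerate}
\end{thm}

A system over $\cO\llbracket X \rrbracket$ specialises along any continuous $\cO$-algebra map $\Lambda \to \cO$ to a system over $\cO$. The formation of $\Omega$ commutes with this specialisation. By (1), so does the formation of $\cT$.

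\subsection{A toric variety}
Let $J = (w_1 w_2, w_1 b_i, w_2 c_j) \subset B$ and $U = \Spec B - V(J)$. By (M3) and its analogue in degree $(m,m)$, the ideal $J$ has the same radical as the ideal generated by $\bigoplus_{m > 0} B_{(m,m)}$. The degrees of each of the pairs $\{w_1, w_2\}$, $\{w_1, b_i\}$, $\{w_2, c_j\}$ form a basis of $\Z^2$. Therefore $U$ is a Zariski $\Gm^2$-torsor over the projective $B_0$-scheme
\[ Z = \Proj \bigoplus_{m \geq 0} B_{(m,m)}. \]
Each $d \in \Z^2$ defines a line bundle $\cO_Z(d)$, and there is an exact triangle
\begin{equation}\label{eqn_triangle}
R\Gamma_J(B)_d \to B_d \to R\Gamma(Z, \cO_Z(d)).
\end{equation}

\begin{lemma}\label{lem_local_cohomology}
Suppose that $d_1 + d_2 \geq 0$. Then
\[ R\Gamma_J(B)_d \cong H_1[-s-1] \oplus H_2[-r-1] \]
for modules $H_1, H_2$, where $H_1 = 0$ unless $d_1 \leq -s-1$, and $H_2 = 0$ unless $d_2 \leq -r-1$.
\end{lemma}
\begin{proof}
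By flatness we may compute over $S$. We have $V(J) = V(J_0) \cup V(J_1) \cup V(J_2)$, where
\[ J_0 = (w_1, w_2), \qquad J_1 = (w_1, c_1, \dots, c_s), \qquad J_2 = (w_2, b_1, \dots, b_r). \]
The local cohomology of $S$ along an ideal generated by $m$ variables is concentrated in degree $m$. It has a basis of Laurent monomials whose exponents are negative at those variables and non-negative at the others.

Consider $J_0$, or any sum of two or three of the ideals $J_i$. Such an ideal contains $w_1, w_2$ and none of the $z_i, z_i'$. Its local cohomology therefore lies in degrees with $d_1 + d_2 \leq -2$. By Mayer--Vietoris,
\[ R\Gamma_J(S)_d \cong R\Gamma_{J_1}(S)_d \oplus R\Gamma_{J_2}(S)_d. \]
The $s + 1$ generators of $J_1$ are exactly the variables whose degree has positive first coordinate. So the monomials that occur for $J_1$ have $d_1 \leq -s-1$. The case of $J_2$ is symmetric.
\end{proof}

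The same construction applied to $S$ gives a projective $S_0$-scheme $Z^\flat$, whose base change to $B_0$ is $Z$. It is covered by affine $n$-spaces over $\Lambda$. By the Euler sequence, its canonical bundle is attached to minus the sum of the degrees of the variables. The pullback of this bundle to $Z$ is therefore
\[ \omega = \cO_Z((1,1) - \delta), \qquad \text{where } \delta = (r - s)(-1, 1). \]
For a perfect complex $\cF$ on $Z$, put $D\cF = \cF^\vee \otimes \omega[n]$.

\begin{lemma}\label{lem_GD}
For perfect complexes $\cF$ such that $R\Gamma(Z, \cF)$ has $\Lambda$-finite cohomology, there is a functorial isomorphism
\[ R\Gamma(Z, D\cF) \cong R\Hom_\Lambda(R\Gamma(Z, \cF), \Lambda). \]
\end{lemma}
\begin{proof}
Let $D_0$ be the base change to $B_0$ of the relative dualising complex of $S_0$ over $\Lambda$, and let $M = R\Gamma(Z, \cF)$. Since $Z^\flat$ is smooth over $\Lambda$, Grothendieck duality and flat base change \cite{Har66} give
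\[ R\Gamma(Z, D\cF) \cong R\Hom_{B_0}(M, D_0). \]
The complex $D_0[\dim \Lambda]$ is a normalised dualising complex for $B_0$. By local duality, $R\Hom_{B_0}(M, D_0)$ is the Matlis dual of $R\Gamma_\fn(M)[\dim \Lambda]$. As the cohomology of $M$ is $\Lambda$-finite, we have $R\Gamma_\fn(M) = R\Gamma_{\fm_\Lambda}(M)$. The rings $B_0$ and $\Lambda$ have the same residue field, so their Matlis dualities agree on $\fn$-power torsion modules. Local duality over $\Lambda$ now gives the result.
\end{proof}

Functoriality implies that the induced maps on cohomology are $B_0$-linear.

\subsection{Proof of Thm.\ \ref{thm_duality}}
Let $\sK$ be the Koszul complex of $\mathbf{F}$ over $B$, placed in cohomological degrees $[-n, 0]$, and let $\cK$ be the associated complex on $Z$. The degrees of the elements of $\mathbf{F}$ add up to $\delta$. Thus $\cK^\vee[n] \cong \cK(\delta)$, and
\begin{equation}\label{eqn_self_dual}
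D(\cK(1,1)) \cong \cK.
\end{equation}

\begin{proof}[Proof of (1)]
A summand of $\sK$ is indexed by a subset of $\mathbf{F}$. Suppose that this subset has $i$ elements of degree $(-1,1)$ and $j$ elements of degree $(1,-1)$, so that $0 \leq i \leq r+1$ and $0 \leq j \leq s+1$. The summand lies in cohomological degree at most $-i-j$, and its part of degree $d$ is $B_{d + (i-j,\, j-i)}$.

Take $d = (1,1)$. Then $1 + i - j \geq -s$ and $1 + j - i \geq -r$. Lem.\ \ref{lem_local_cohomology} and \eqref{eqn_triangle} give
\[ \sK_{(1,1)} \cong R\Gamma(Z, \cK(1,1)). \]
The cohomology of this complex is finite over $A_0$, hence over $\Lambda$. It vanishes in positive degrees, and equals $\Omega$ in degree zero.

Now take $d = 0$. The module $H_1$ of Lem.\ \ref{lem_local_cohomology} can occur only if $j = s+1$, and $H_2$ only if $i = r+1$. In both cases it contributes in total degree at most $0$. Hence $R\Gamma_J(\sK)_0$ has no cohomology in positive degrees. By \eqref{eqn_triangle}, the same holds for $R\Gamma(Z, \cK)$, and the map $A_0 \to H^0(Z, \cK)$ is surjective.

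By \eqref{eqn_self_dual} and Lem.\ \ref{lem_GD},
\[ R\Gamma(Z, \cK) \cong R\Hom_\Lambda(\sK_{(1,1)}, \Lambda). \]
Represent $\sK_{(1,1)}$ by a minimal bounded complex of finite free $\Lambda$-modules, in degrees at most $0$. If its lowest non-zero term were in degree $-m < 0$, then its dual would have non-zero cohomology in degree $m$, by Nakayama's lemma. We have just excluded this. So $\Omega$ is free, and $\Hom_\Lambda(\Omega, \Lambda) \cong H^0(Z, \cK)$ is a cyclic $A_0$-module. It has the same annihilator as $\Omega$. We obtain
\begin{equation}\label{eqn_T}
\cT \xrightarrow{\ \sim\ } H^0(Z, \cK) \cong \Hom_\Lambda(\Omega, \Lambda),
\end{equation}
where the first map is induced by $\cO_Z = \cK^0 \to \cK$.
\end{proof}

\begin{proof}[Proof of (2)]
The $1 + r + s$ monomials in (M3) form a basis of $B_{(1,1)} / \fn B_{(1,1)}$. None of them involves a variable $z_i$ or $z_i'$. So every element of degree $(1,1)$ in the ideal $\fn B + (z_1, z_2, z_1', z_2')$ lies in $\fn B_{(1,1)}$. This ideal contains $\mathbf{F}$, so the same monomials form a basis of $\Omega / \fn \Omega$.
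\end{proof}

\begin{proof}[Proof of (3)]
Let $Y \subset Z$ be the zero scheme of $\mathbf{F}$. It is projective over $\cO$, and its $\Qpbar$-points are the orbits of stable points. Rigidity says that their tangent spaces vanish, so $Y[1/p]$ is finite and reduced. The cohomology sheaves of $\cK[1/p]$ are supported on $Y[1/p]$, and hence have no higher cohomology. By \eqref{eqn_T}, we get $\cT[1/p] = \Gamma(Y[1/p], \cO_Y)$. Since $\cT$ is $\cO$-free, the claim follows.
\end{proof}

\begin{proof}[Proof of (4)]
Evaluation at $x_0$ is a map $e : \Omega \to \cO$, which is surjective because $e(w_1 w_2) = 1$. It follows that $x_0|_{A_0}$ factors through a homomorphism $\pi : \cT \to \cO$. Let $t \in \cT$ correspond to $e$ under \eqref{eqn_T}. Then $t$ annihilates $\ker \pi$, and $t \notin p\cT$. If $t'$ also annihilates $\ker \pi$, then
\[ \pi(t')\, t = t' t = \pi(t)\, t'. \]
As $t$ is part of an $\cO$-basis of $\cT$, we deduce that $\pi(t)$ divides $\pi(t')$. So $\pi(t)$ generates $\pi(\Ann_\cT(\ker \pi))$, and it remains to compute it.

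Let $\cK'$ be the Koszul complex of $\mathbf{v}$ on $Z$. On $U$, the equations $\mathbf{v} = 0$ force $w_1 w_2$ to be invertible. Thus $\cK'$ resolves the structure sheaf $\cO_{x_0}$ of the section $x_0 \in Z(\cO)$. Write $\mathbf{F} = W \mathbf{v}$ for a square matrix $W$ with homogeneous entries. Then $W(x_0) = (\partial \mathbf{F} / \partial \mathbf{v})(x_0)$, and $\det W$ has degree $(2,2)$.

The exterior powers of $W$ define a map $u : \cK \to \cK'$, which is the identity in degree $0$ and multiplication by $\det W$ in degree $-n$. Applying $D$ to its twist $u(1,1)$ gives
\[ u^\ast : \cK'(-2,-2) \to \cK, \]
which is multiplication by $\pm \det W$ in degree $0$.

On $H^0(Z, -)$, the map $u(1,1)$ induces $e$. By Lem.\ \ref{lem_GD}, the map $u^\ast$ therefore takes a generator of $H^0(Z, \cO_{x_0}(-2,-2)) \cong \cO$ to a unit multiple of $t$. The map $u$ induces $\pi$ on $H^0(Z, \cK) = \cT$. Finally, $u \circ u^\ast$ induces the map $\cO_{x_0}(-2,-2) \to \cO_{x_0}$ given by $\pm \det W(x_0)$. Hence $\pi(t)$ is a unit multiple of $\det W(x_0)$.
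\end{proof}

\section{Equations for ordinary representations}\label{sec_equations}

We return to the notation of \S \ref{subsec_results}. In this section we construct a system over $\Lambda = \cO\llbracket X \rrbracket$, with the parameters $r, s$ of Thm.\ \ref{thm_main}.

\subsection{The unrestricted deformation ring}
Let $\rho_0 = \diag(\chi, 1) : G \to \GL_2(\cO)$. Consider the continuous lifts $\rho$ of $\rho_0 \bmod p$ to complete Noetherian local $\cO$-algebras with residue field $\F$, such that
\[ \rho|_\Delta = \diag(\chi, 1), \qquad \det \rho = \chi. \]
We do not identify conjugate lifts. As $P$ is finitely generated, there is a universal lift $\rho$ over a ring $R$.

Give diagonal matrix entries degree $0$, the $(1,2)$-entries degree $1$, and the $(2,1)$-entries degree $-1$. The ring $R$ is a quotient of a power series ring in the entries of $\rho(g) - 1$, for finitely many $g \in P$, by homogeneous relations. So $R$ is the product of its homogeneous components.

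Let $\fp_R$ be the kernel of the map $R \to \cO$ defined by $\rho_0$. For a finite $\cO$-module $M$, the lifts of $\rho_0$ to the square-zero extension $\cO \oplus M$ are the $\Delta$-equivariant homomorphisms $P \to \mathfrak{sl}_2 \otimes M$. Therefore
\begin{equation}\label{eqn_cotangent}
\fp_R / \fp_R^2 \cong \fX^{1} \oplus \fX^{\chi} \oplus \fX^{\chi^{-1}},
\end{equation}
with summands in degrees $0$, $1$, $-1$. For $g \in P$, the elements $\rho(g)_{11} - 1$, $\rho(g)_{12}$, $\rho(g)_{21}$ correspond to the images of $g$ in the three summands.

Choose $g_1, \dots, g_r \in P$ whose images generate $(C')^\chi$, and $g_1', \dots, g_s' \in P$ whose images generate $(C')^{\chi^{-1}}$. Let
\[ Q = \cO\llbracket a_\sigma, a_\tau,\ b_\sigma, b_\tau, b_1, \dots, b_r,\ c_\sigma, c_\tau, c_1, \dots, c_s \rrbracket, \]
where the three groups of variables have degrees $0$, $1$, $-1$. Define $Q \to R$ by
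\[ a_\gamma \mapsto \rho(\gamma)_{11} - 1, \quad b_\gamma \mapsto \rho(\gamma)_{12}, \quad c_\gamma \mapsto \rho(\gamma)_{21} \qquad (\gamma = \sigma, \tau), \]
and $b_i \mapsto \rho(g_i)_{12}$, $c_j \mapsto \rho(g_j')_{21}$.

\begin{lemma}\label{lem_presentation}
The map $Q \to R$ is surjective. Its kernel is generated by one element of degree $0$, $r+1$ elements of degree $1$, and $s+1$ elements of degree $-1$, all without constant term. Their linear parts have the following properties:
\begin{enumerate}
\item In degree $0$, the linear part is a unit multiple of $a_\sigma$.
\item In degree $1$, they present $\fX^\chi$ on the generators $\sigma, \tau, g_i$. In degree $-1$, they present $\fX^{\chi^{-1}}$ on the generators $\sigma, \tau, g_j'$.
\item The coefficients of $b_1, \dots, b_r, c_1, \dots, c_s$ are divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Surjectivity follows from \eqref{eqn_cotangent} and Lem.\ \ref{lem_cft}. Elements of the kernel have no constant term, as all variables vanish at $\rho_0$.

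Let $h^i = \dim_\F H^i(P, \mathfrak{sl}_2(\F))^\Delta$. By obstruction theory \cite[\S 1.6]{Maz89}, $R$ has a presentation with $h^1$ variables and at most $h^2$ relations. The kernel of $Q \to R$ therefore needs at most $(r + s + 6) - h^1 + h^2$ generators. By Lem.\ \ref{lem_cft}(4), $h^1 - h^2$ is the sum of the ranks of the three summands of \eqref{eqn_cotangent}, which is $3$. So a minimal set of homogeneous generators has at most $r + s + 3$ elements.

The linear parts of these generators present $\fp_R / \fp_R^2$. Each of its three graded pieces has rank one. There must therefore be at least $1$, $r + 1$ and $s + 1$ generators in degrees $0$, $1$ and $-1$. These bounds add up to $r + s + 3$, so they are equalities and no other degree occurs.

Properties (1) and (2) now follow from \eqref{eqn_cotangent} and Lem.\ \ref{lem_cft}(1). Property (3) holds because $\fX^\chi / \langle \sigma, \tau \rangle = (C')^\chi$ needs $r$ generators, and likewise for $\chi^{-1}$.
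\end{proof}

\subsection{The ordinary condition}
We use the variables of Section \ref{sec_duality}. Let $w = (w_1, w_2)$ be a row vector, and let $z, z'$ be the column vectors with entries $z_i, z_i'$. Since $p$ is odd, there are unique power series $\alpha \in \cO\llbracket wz \rrbracket$ and $\beta \in \cO\llbracket wz' \rrbracket$ with constant term $1$ such that
\[ \alpha(\alpha + wz) = 1, \qquad \beta(\beta + wz') = 1. \]
The matrices $\alpha + zw$ and $\beta + z'w$ have determinant one. Define a map from $Q$ to $\widehat{B} = \Lambda\llbracket w, z, z', b_i, c_j \rrbracket$ by fixing the $b_i, c_j$ and substituting the entries of
\begin{equation}\label{eqn_ordinary}
\rho(\sigma) = \alpha + zw, \qquad \rho(\tau) = \beta + z'w.
\end{equation}
This map takes elements of degree $m$ into $B_{(-m, m)}$.

Let $\mathbf{F}$ consist of the images of the $r + s + 3$ generators of Lem.\ \ref{lem_presentation}, together with the weight equation $\beta^2 - (1 + X)$. Put $A = B / (\mathbf{F})$. Each $A_d$ is the degree $d$ part of $\widehat{B} / (\mathbf{F})$. The universal lift has homogeneous entries, so it gives a representation
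\[ \rho : G \to \GL_2(A) \]
satisfying \eqref{eqn_ordinary}. A diagonal matrix $t \in \Gm^2$ acts on points of $A$ by $(\rho, w) \mapsto (t^{-1} \rho t, wt)$.

We need the following theorem of Pan \cite[Thm.\ 6.1.1(1)]{Pan22}; see also \cite[Thm.\ 4.1.2]{Zha25} and the formulation in \cite[\S 2]{Luo26}.

\begin{thm}\label{thm_pan_finite}
Let $R^{\mathrm{ps}}$ be the universal ring for pairs $(T, \psi)$ of the following kind. First, $T$ is a pseudodeformation of $1 + \chi \bmod p$ with determinant $\chi$, unramified outside $Np$. Second, $\psi$ is a character of $G_{\Q_p}$ lifting the trivial character. We require that $T|_{G_{\Q_p}} = \psi + \psi^{-1}$, and that
\[ T\big( (\gamma - \psi(\gamma)) (\gamma' - \psi(\gamma')^{-1})\, g \big) = 0 \qquad (\gamma, \gamma' \in G_{\Q_p},\ g \in G_\Q). \]
Then $R^{\mathrm{ps}}$ is finite over $\cO\llbracket 1 + p\Z_p \rrbracket$, acting through the restriction of $\psi$ to inertia.
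\end{thm}

\begin{pp}\label{prop_system}
The sequence $\mathbf{F}$ is a system over $\Lambda$. The $\Lambda$-algebra $A_0$ is topologically generated by $\alpha$ and the traces of $\rho$.
\end{pp}
\begin{proof}
The degrees are as required. The sequence lies in $\fn B + (z_1, z_2, z_1', z_2')$ by (M2) and Lem.\ \ref{lem_presentation}(3).

Since $\chi \neq 1$, the two diagonal idempotent matrices lie in $\rho(\cO[\Delta])$. Thus all elements $\rho(g)_{ii}$ and $\rho(g)_{12}\, \rho(g')_{21}$ are $\cO$-linear combinations of traces. The cycles in (M1) are
\begin{gather*}
w_i z_i = \rho(\sigma)_{ii} - \alpha, \qquad b_i c_j = \rho(g_i)_{12}\, \rho(g_j')_{21}, \\
w_1 b_i z_2 = \rho(g_i)_{12}\, \rho(\sigma)_{21}, \qquad w_2 c_j z_1 = \rho(\sigma)_{12}\, \rho(g_j')_{21},
\end{gather*}
and their analogues for $z', \tau, \beta$. As $\beta = (1+X)^{1/2}$ in $A$, this proves the second assertion.

Let $\psi$ be the character of the maximal pro-$p$ quotient of $G_{\Q_p}$ with $\psi(\sigma) = \alpha$ and $\psi(\tau) = \beta$. The matrices \eqref{eqn_ordinary} define a representation of the free pro-$p$ group on $\sigma, \tau$ over the domain $\widehat{B}$. Over the fraction field, this representation acts by $\psi$ on the line $\ker w$, and by $\psi^{-1}$ on the quotient. Hence the identities
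\[ \tr \rho(\gamma) = \psi(\gamma) + \psi(\gamma)^{-1}, \qquad (\rho(\gamma) - \psi(\gamma))(\rho(\gamma') - \psi(\gamma')^{-1}) = 0 \]
hold over $\widehat{B}$, and so over $A$. The pair $(\tr \rho, \psi)$ therefore defines a map $R^{\mathrm{ps}} \to A_0$, which is surjective by the previous paragraph. By Thm.\ \ref{thm_pan_finite}, $A_0$ is finite over $\cO\llbracket \beta - 1 \rrbracket = \Lambda$.
\end{proof}

\section{Comparison with the Hecke algebra}\label{sec_comparison}

\subsection{Statement of main result}
Let $\Omega$ and $\cT$ be attached to the system $\mathbf{F}$ just constructed. Let $\kappa : G \to \Lambda^\times$ be the character of the cyclotomic $\Z_p$-extension with $\kappa(\tau) = (1+X)^{1/2}$, and put $\rho^\sharp = \rho \otimes \kappa$. By \eqref{eqn_ordinary},
\[ w \rho^\sharp(\sigma) = \alpha^{-1} w, \qquad w \rho^\sharp(\tau) = w. \]
For a prime $\ell \neq p$, an inertia subgroup $I_\ell \subset G$ injects into $\Delta$. We define elements of $A_0$ by
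\[ t_\ell = \frac{1}{|I_\ell|} \sum_{\gamma \in I_\ell} \tr \rho^\sharp(\Frob_\ell\, \gamma) \quad (\ell \neq p), \qquad t_p = \alpha^{-1}. \]

\begin{pp}\label{prop_comparison}
There is an isomorphism of $\Lambda$-algebras $\cT \cong \T$ taking $t_\ell$ to $T_\ell$ for $\ell \nmid Np$, and to $U_\ell$ for $\ell \mid Np$.
\end{pp}

\subsection{Preliminaries}
Let $k \geq 3$ be an integer with $k \equiv 1 \bmod (p-1)$. We write $A^{(k)}$, $\cT_k$, $\T_k$ for the specialisations at $1 + X = (1+p)^{k-1}$. Let $\cG_k$ be the set of normalised eigenforms in $S_k(\Gamma_0(Np), \chi)$ whose eigenvalues are all congruent to those of $f$. As $\chi$ is primitive and $k \geq 3$, each $g \in \cG_k$ is the ordinary $p$-stabilisation of a newform of level $N$. We use the following results.

\begin{enumerate}
\item[(a)] (Hida \cite{Hid86}; see also \cite{Wil88}.) The ring $\T_k$ is the $\cO$-subalgebra of $\prod_{g \in \cG_k} \Qpbar$ generated by the tuples $(a_\ell(g))_g$, for all primes $\ell$.
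\item[(b)] (Local-global compatibility.) For $g \in \cG_k$, the representation $\rho_g$ is irreducible, with determinant $\chi \epsilon^{k-1}$. For $\ell \neq p$, inertia at $\ell$ acts by $\chi \oplus 1$, and $a_\ell(g)$ is the trace of $\Frob_\ell$ on the inertia coinvariants. At $p$ there is an unramified quotient line on which Frobenius acts by $a_p(g)$.
\item[(c)] (Pan \cite[Thm.\ 1.0.2]{Pan22}.) Let $V$ be an odd, irreducible, finitely ramified two-dimensional $p$-adic representation of $G_\Q$, de Rham at $p$ with distinct Hodge--Tate weights. Suppose that its semisimple reduction is a sum of two characters that agree on $G_{\Q_p}$. Then $V$ is a twist of the representation attached to a cuspidal newform.
\item[(d)] (Newton--Thorne \cite[Thm.\ B and Thm.\ 5.4]{NT23}.) Let $g$ be a cuspidal newform of weight at least $2$, without complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then $H^1_f(\Q, \ad \rho_g) = 0$. The hypothesis holds whenever the level of $g$ is prime to $p$.
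\item[(e)] (Soul\'e \cite{Sou79}.) We have $H^2(\cO_K[1/p], \Q_p(k)) = 0$. By Poitou--Tate duality, a class in $H^1(\cO_K[1/p], \Q_p(1-k))$ that is trivial at all places above $p$ is zero.
\item[(f)] (Perrin-Riou \cite{PR94}.) Let $V$ be a $p$-adic representation of $G_{\Q_p}$ with a subrepresentation on which inertia acts by $\epsilon^{k-1}$, and with unramified quotient. Then $V$ is semistable. Its Frobenius slopes differ by $0$ or $k - 1 \geq 2$, so its monodromy operator vanishes and it is crystalline.
\end{enumerate}

\subsection{Points of classical weight}
The graded pieces of $A^{(k)}$ are finite over $\cO$. So every point $x$ of $A^{(k)}$ with values in $\Qpbar$ or $\Qpbar[\varepsilon]$ gives continuous representations $\rho_x$ and $\rho_x^\sharp$, with $\det \rho_x^\sharp = \chi \epsilon^{k-1}$. If $w$ is unimodular at $x$, it defines an unramified quotient of $\rho^\sharp_x|_{G_{\Q_p}}$ which is free of rank one. We write $e_1, e_2$ for the standard basis vectors.

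\begin{lemma}\label{lem_irreducible}
If $x$ is a stable point of $A^{(k)}$, then $\rho_x^\sharp$ is irreducible.
\end{lemma}
\begin{proof}
An invariant line is $\Delta$-stable, so it is spanned by $e_1$ or $e_2$. The two cases are symmetric, and we suppose that it is spanned by $e_1$. Then all $c_j$ vanish at $x$, and stability gives $w_1 \neq 0$.

The line $\langle e_1 \rangle$ therefore maps isomorphically to the unramified quotient at $p$. Its character is unramified at $p$, hence trivial on $P$ by Lem.\ \ref{lem_cft}(1). Thus $\rho_x^\sharp|_P$ is an extension of $\epsilon^{k-1}$ by the trivial character. The line $\ker w$ splits $\rho_x^\sharp$ over $G_{\Q_p}$, so this extension splits at every place of $K$ above $p$. By (e), it splits over $P$, and hence over $G$.

The complementary line is $\Delta$-stable, so it is $\langle e_2 \rangle$. Now all $b_i$ vanish as well, and stability gives $w_2 \neq 0$. So the character on $\langle e_2 \rangle$ is also unramified at $p$. This contradicts $\det \rho_x^\sharp = \chi \epsilon^{k-1}$.
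\end{proof}

\begin{lemma}\label{lem_modular}
If $x$ is a stable point of $A^{(k)}$, then there is $g \in \cG_k$ with $x(t_\ell) = a_\ell(g)$ for all primes $\ell$. Moreover, $x$ is rigid.
\end{lemma}
\begin{proof}
By Lem.\ \ref{lem_irreducible}, (f) and (c), the representation $\rho_x^\sharp$ is attached to a newform of weight $k$, character $\chi$ and level prime to $p$. For $\ell \neq p$, the group $I_\ell$ is conjugate into $\Delta$, and so acts by $\chi \oplus 1$. Hence the level is $N$. The newform is ordinary, with unit root $x(\alpha)^{-1}$. Let $g$ be its ordinary $p$-stabilisation. Local-global compatibility gives $a_\ell(g) = x(t_\ell)$ for all $\ell$. Since $t_\ell \equiv a_\ell(f) \bmod \fn$, we have $g \in \cG_k$.

Let $\tilde{x}$ be a lift of $x$ to $\Qpbar[\varepsilon]$. The deformation $\rho^\sharp_{\tilde{x}}$ is crystalline at $p$ by (f), and has finite image on inertia at all other primes. Its class therefore lies in $H^1_f(\Q, \ad \rho_g)$, which vanishes by (d). So $\rho_{\tilde{x}}$ is conjugate to $\rho_x$ by a matrix congruent to $1$ modulo $\varepsilon$. This matrix commutes with $\rho_x(\Delta)$, and so is diagonal. After acting by $\Gm^2$, we may assume that $\rho_{\tilde{x}} = \rho_x$.

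Inertia at $p$ acts on $\rho_x^\sharp$ with two distinct characters. Its unramified quotient is therefore unique, also after extending scalars to $\Qpbar[\varepsilon]$. Acting by a scalar matrix, we may assume that $w$ takes the same value at $\tilde{x}$ and $x$. The pair $(\rho, w)$ determines $\alpha$, $\beta$ and the $b_i, c_j$. As $w$ is unimodular, it also determines $z, z'$ through \eqref{eqn_ordinary}. The variables generate $A^{(k)}$ over $\cO$, because $A^{(k)}_0$ is finite over $\cO$. Thus $\tilde{x}$ is the constant lift.
\end{proof}

\begin{lemma}\label{lem_converse}
Every $g \in \cG_k$ arises from a stable point of $A^{(k)}$.
\end{lemma}
\begin{proof}
The semisimple reduction of $\rho_g$ is $\chi \oplus 1$, so $\rho_g(G_K)$ is a pro-$p$ group. By (b), $\rho_g$ factors through $G$. Let $\rho'$ be its twist by the weight $k$ specialisation of $\kappa^{-1}$, so that $\det \rho' = \chi$. Choose a basis in which $\rho'|_\Delta = \diag(\chi, 1)$.

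Expressing diagonal entries through traces, we see that $|\rho'(\gamma)_{ii} - 1| < 1$ for $\gamma \in P$. It follows that $|\rho'(\gamma)_{12}\, \rho'(\gamma')_{21}| < 1$ for $\gamma, \gamma' \in P$. As $P$ is compact, we can rescale the basis over $\Qpbar$ so that all entries of $\rho'(\gamma) - 1$ have absolute value less than one, for all $\gamma \in P$. Then $\rho'$ defines a continuous homomorphism $R \to \Qpbar$.

Let $w \neq 0$ be a row vector defining the unramified quotient of $\rho_g$ at $p$. Let $\alpha, \beta$ be the eigenvalues of $\rho'(\sigma), \rho'(\tau)$ on $\ker w$. Both are congruent to $1$, with $\alpha^{-1} = a_p(g)$ and $\beta^2 = (1+p)^{k-1}$. There are unique columns $z, z'$ satisfying \eqref{eqn_ordinary}. All products $z_i w_j$ and $z_i' w_j$ have absolute value less than one. After rescaling $w$, the same is true of all entries of $w, z, z'$.

These entries, together with $b_i = \rho'(g_i)_{12}$ and $c_j = \rho'(g_j')_{21}$, define a continuous point of $\widehat{B}$ at which $\mathbf{F}$ vanishes. We obtain a point $x$ of $A^{(k)}$ with $\rho_x^\sharp = \rho_g$ and $x(t_\ell) = a_\ell(g)$ for all $\ell$.

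Suppose that $x$ is not stable. As $w \neq 0$, either $w_2$ and all $b_i$ vanish at $x$, or $w_1$ and all $c_j$ do. By (M2), $\rho_x$ is then triangular. This contradicts the irreducibility of $\rho_g$.
\end{proof}

\subsection{Proof of Prop.\ \ref{prop_comparison}}
By Prop.\ \ref{prop_system} and the Chebotarev density theorem, the $t_\ell$ topologically generate $A_0$ over $\Lambda$. Apply Thm.\ \ref{thm_duality}(3) in weight $k$, using Lem.\ \ref{lem_modular} and Lem.\ \ref{lem_converse}. It identifies $\cT_k$ with the $\cO$-subalgebra of $\prod_{g \in \cG_k} \Qpbar$ generated by the tuples $(a_\ell(g))_g$. By (a), this is $\T_k$.

Both $\cT$ and $\T$ are finite and free over $\Lambda$, the former by Thm.\ \ref{thm_duality}(1). So both embed in $\prod_k \cT_k = \prod_k \T_k$, the product being over the infinitely many weights considered above. Their images are the closed $\Lambda$-subalgebras generated by the same elements, and hence coincide. \qed

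\section{Deduction of Thm.\ \ref{thm_main}}\label{sec_deduction}

We now specialise the system $\mathbf{F}$ at $X = 0$. By Prop.\ \ref{prop_comparison}, the algebra attached to the resulting system over $\cO$ is $\T_1$. The map $Q \to \widehat{B}$ takes every variable into the ideal $(\mathbf{v})$, and $\beta^2 - 1$ also lies in this ideal. So Thm.\ \ref{thm_duality}(4) applies. At $x_0$ we have $\rho^\sharp = \rho_0$ and $\alpha = 1$. Therefore $x_0(t_\ell) = a_\ell(f)$ for all $\ell$, and $\pi = \pi_f$.

\begin{lemma}\label{lem_jacobian}
The matrix $(\partial \mathbf{F} / \partial \mathbf{v})(x_0)$ is a presentation matrix for the module $\Phi$ of Section \ref{sec_cft}.
\end{lemma}
\begin{proof}
Put $w = (1,1)$ and work modulo $(\mathbf{v})^2$. Then
\[ \alpha = 1 - \tfrac{1}{2}(z_1 + z_2), \qquad \beta = 1 - \tfrac{1}{2}(z_1' + z_2'). \]
The substitution \eqref{eqn_ordinary} becomes
\[ a_\sigma = \tfrac{1}{2}(z_1 - z_2), \qquad b_\sigma = z_1, \quad b_\tau = z_1', \qquad c_\sigma = z_2, \quad c_\tau = z_2'. \]
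By Lem.\ \ref{lem_presentation}(2), the equations of non-zero degree present $\fX^\chi \oplus \fX^{\chi^{-1}}$. Here $z_1, z_1'$ correspond to $\sigma, \tau$ in the first summand, and $z_2, z_2'$ to $\sigma, \tau$ in the second. By Lem.\ \ref{lem_presentation}(1), the degree zero equation coming from $Q$ imposes $z_1 - z_2 = 0$. The weight equation imposes $z_1' + z_2' = 0$. These are the two relations defining $\Phi$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm_main}]
By Thm.\ \ref{thm_duality}(4), Lem.\ \ref{lem_jacobian} and Lem.\ \ref{lem_fitting}, we have
\[ \eta_f = \Fitt_\cO \Phi = c_f \cO. \]
This proves (1).

By Thm.\ \ref{thm_duality}(1) and Prop.\ \ref{prop_comparison}, the canonical module $\Hom_\Lambda(\T, \Lambda)$ of $\T$ is isomorphic to $\Omega$. The canonical module of $\T_1$ is then $\Omega / X\Omega$. So (2) follows from Thm.\ \ref{thm_duality}(2).

Finally, suppose that $r = s = 0$. In weight one we have
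\[ B_0 = \cO\llbracket w_1 z_1, w_2 z_2, w_1 z_1', w_2 z_2' \rrbracket. \]
The $B_0$-modules $B_{(1,1)}$, $B_{(2,0)}$, $B_{(0,2)}$ are free on $w_1 w_2$, $w_1^2$, $w_2^2$ respectively. Each of the four equations therefore imposes a single relation on the generator $w_1 w_2$ of $B_{(1,1)}$. Hence $\T_1$ is the quotient of $B_0$ by four elements, all vanishing at $x_0$. The two that come from the equations of degree zero have linear parts equal to unit multiples of $w_1 z_1 - w_2 z_2$ and $w_1 z_1' + w_2 z_2'$. Using them to eliminate two variables leaves two variables and two relations. This proves (3).
\end{proof}

\end{document}
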